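\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The entropy of a hard ball system near close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the rate at which the Kolmogorov--Sinai entropy of elastic hard balls diverges as the relative distance $\delta$ from close packing goes to zero. In the thermodynamic limit, the entropy per particle is of order $\delta^{-1/2}$ for disks, and the same holds up to a factor $\sqrt{\log(1/\delta)}$ in dimensions 3, 8 and 24. The lower bound is uniform in the number of balls, and the upper bounds hold after averaging over an arbitrarily short interval of densities. For a fixed number of balls, in any dimension, the entropy and the largest Lyapunov exponent are of exact order $\delta^{-1/2}$.
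\end{abstract}

\maketitle

\section{Introduction}

Collisions make the motion of hard balls unstable. The standard measure of this instability is the Kolmogorov--Sinai entropy, that is, the sum of the positive Lyapunov exponents. A survey of rigorous results can be found in \cite{Ch00}. Sinai and Chernov \cite{SC} showed that the entropy of a sufficiently dilute gas is extensive, and Wojtkowski \cite{W} found a general lower bound. Kinetic theory predicts the low density asymptotics in detail \cite{BDPD,dW}. At the other end of the density range, the simulations in \cite{DPH,DP} show that the entropy grows rapidly on the way to close packing. We know of no earlier proof of a rate for this growth in a large system, or even of a proof that the entropy per particle is unbounded.

The rate is easy to guess, and we claim no priority for the guess. Suppose that the gaps between neighboring balls are of order $\delta$. Then a ball collides about $\delta^{-1}$ times per unit time, and each collision adds to a velocity perturbation an amount comparable to the position perturbation. This suggests the equation $x''=\delta^{-1}x$, whose solutions grow at the rate $\delta^{-1/2}$.

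Two things stand in the way of a proof. First, the heuristic requires averaging over many collisions. A bound which pairs each collision with one free flight of the whole system, in the manner of \cite{W}, can be expected to give only $(N/\delta)^{1/2}$ for $N$ balls, instead of $N\delta^{-1/2}$. Second, nothing that would justify the averaging is available. No mixing estimates are known for the dense system, and its equilibrium state has not been proved to be a crystal.

We will replace averaging by the concavity of $\log\det$. This reduces the lower bound to the study of the first collision of each ball. Until that collision the ball has no influence on the others, so its velocity is independent of everything that it can hit. The remaining input is geometric. We need a positive fraction of balls in every nearly optimal packing to be within distance $O(\delta)$ of another ball, and we derive this from the known solutions of the sphere packing problem.

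The last step confines our theorem on large systems to dimensions 2, 3, 8 and 24. In these dimensions it identifies the exponent $1/2$. We obtain the exact order only for disks; in the other three cases our upper bound has an extra logarithmic factor, which we expect to be unnecessary. We do not prove that the entropy per particle converges as $N\to\infty$.

Here is the plan of the article. The model and its linearization are described in Section \ref{defs}. Section \ref{upper} bounds the entropy from above in terms of the pressure, and Section \ref{lower} bounds it from below in terms of the number of near contacts. The main theorem, Theorem \ref{main}, is stated and proved in Section \ref{asym}. Section \ref{fixed} treats a fixed number of balls in an arbitrary dimension.

\section{Basic definitions}\label{defs}

Let $d\geq2$, $N\geq2$, $L>2$ and $D=dN$. We consider $N$ balls of unit diameter and unit mass in the torus $\R^d/L\Z^d$. Let $Q$ be the set of configurations $q=(q_1,\dots,q_N)$ of centers with $|q_i-q_j|\geq1$ for $i\ne j$. Let $Z$ be the volume of $Q$ and put $W=Z/L^D$. We always assume that $Z>0$. The letters $c$ and $C$ stand for positive constants which may change from line to line. Unless stated otherwise, they depend only on $d$.

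Under the Gibbs measure $\P$, the configuration $q$ is uniform in $Q$ and the velocity $v=(v_1,\dots,v_N)$ is an independent standard Gaussian vector in $\R^D$. The balls move freely between elastic collisions. The resulting flow $\Phi^t$ preserves $\P$. Almost surely, the collisions are binary and non-tangential, and they occur at distinct times which do not accumulate (see \cite[Ch.~4]{CIP}).

For a collision of balls $i$ and $j$, let $n=q_i-q_j$ and let $w=v_i-v_j$ be the incoming relative velocity. We call $|w\cdot n|$ the \emph{impact speed}. We index collisions by $b$ and write $t_b$ for their times.

Let $S$ be the sum over $i<j$ of the measures of the sets $\{q\in Q:|q_i-q_j|=1\}$, computed with the surface measure in $q_i$ and Lebesgue measure in the other centers. The usual formula for the flux through the boundary of $Q$ (see \cite{Ch97}) says that, for every function $\Psi\geq0$ invariant under simultaneous rotations of its arguments,
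\begin{equation}\label{flux}
\E\sum_{0<t_b\leq1}\Psi(n_b,w_b)=\frac SZ\,\E\big[\Psi(e,\xi)\,|\xi\cdot e|\,\mathbf 1_{\{\xi\cdot e<0\}}\big].
\end{equation}
Here $e$ is a fixed unit vector and $\xi$ is a centered Gaussian vector with covariance $2I$.

Note that $W$ is the probability that $N$ independent uniform points in the unit torus are at mutual distances at least $1/L$. Using polar coordinates for the closest pair, we see that $W$ is a non-decreasing, locally absolutely continuous function of $L$, and
\begin{equation}\label{pressure}
L\,\partial_L\log W=S/Z\qquad\text{for almost every }L.
\end{equation}
In physical terms, $1+S/(DZ)$ is the ratio of the pressure to that of the ideal gas.

\subsection{Lyapunov exponents}
Let $(\Delta q,\Delta v)\in\R^D\times\R^D$ be a tangent vector. Between collisions, $\Delta v$ is constant and $\Delta q$ has derivative $\Delta v$. For a collision of $i$ and $j$, define $A:\R^D\to\R^d$ by $Ax=(x_i-x_j)/\sqrt2$ and let
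\[
P=I-\frac{wn^T}{w\cdot n},\qquad R=I-2A^Tnn^TA,\qquad \Theta=2|w\cdot n|\,A^TP^TPA .
\]
Differentiating the collision rule gives the well known formulas (see \cite{DPH} or \cite[Sect.~II]{ZBD})
\[
\Delta q^+=R\,\Delta q^-,\qquad \Delta v^+=R\,(\Delta v^-+\Theta\,\Delta q^-).
\]
The matrix $R$ is an orthogonal reflection which involves only the coordinates of balls $i$ and $j$. The matrix $\Theta$ is positive semidefinite and
\begin{equation}\label{trace}
\tr\Theta=2|w\cdot n|\left(d-2+\frac{|w|^2}{(w\cdot n)^2}\right).
\end{equation}
Since $A^T$ is an isometric embedding and $P$ is the identity on $n^\perp$, there is a unit vector $u\in\R^d$ such that
\begin{equation}\label{rankone}
\Theta\geq2|w\cdot n|\,(A^Tu)(A^Tu)^T .
\end{equation}

Let $O(t)$ be the product of the reflections $R_b$ over $0<t_b\leq t$, with later factors on the left, and put $\wt\Theta_b=O(t_b-)^{-1}\Theta_bO(t_b-)$. Then $x(t)=O(t)^{-1}\Delta q(t)$ is continuous and piecewise linear, and
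\begin{equation}\label{jacobi}
x'(t_b+)-x'(t_b-)=\wt\Theta_b\,x(t_b).
\end{equation}

The derivative $M_t$ of $\Phi^t$ is symplectic, so its Lyapunov exponents are $\pm\lambda_1,\dots,\pm\lambda_D$, with $\lambda_1\geq\dots\geq\lambda_D\geq0$. The integrability needed in the theorems of Oseledets and Kingman follows from \eqref{wedge} below. We do not assume ergodicity, so the exponents may be random. For $j\leq D$,
\begin{equation}\label{kingman}
\E(\lambda_1+\dots+\lambda_j)=\lim_{T\to\infty}\frac1T\,\E\log\|{\wedge}^jM_T\|.
\end{equation}
We define
\[
h=\E(\lambda_1+\dots+\lambda_D).
\]
Pesin's formula identifies $h$ with the Kolmogorov--Sinai entropy of the flow (see \cite{KS,Ch00}). Our proofs use only \eqref{kingman}.

\section{Entropy and pressure}\label{upper}

The following estimate is a billiard analogue of the inequality of Freire and Ma\~n\'e \cite{FM} for geodesic flows. It holds at all densities.

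\begin{theorem}\label{thm:upper}
Let $\Lambda=4(d-1)S/Z$. For $1\leq j\leq D$ we have $\E(\lambda_1+\dots+\lambda_j)\leq\sqrt{j\Lambda}$. In particular, $h^2\leq D\Lambda$.
\end{theorem}

\begin{proof}
By \eqref{flux} and \eqref{trace},
\[
\E\sum_{0<t_b\leq1}\tr\Theta_b=\frac SZ\,\E\big[(d-2)(\xi\cdot e)^2+|\xi|^2\big]=\Lambda .
\]
Fix $\sigma>0$ and measure tangent vectors by the Euclidean norm of $(\sigma\Delta q,\Delta v)$. This does not change the limit in \eqref{kingman}.

A planar shear with off-diagonal entry $s\geq0$ has norm $\exp(\operatorname{arsinh}(s/2))\leq e^{s/2}$, and its other singular value is at most 1. A free flight of duration $t$ is a direct sum of shears with entry $\sigma t$. A collision is, up to an orthogonal map, a direct sum of shears whose entries are the eigenvalues of $\Theta/\sigma$. Hence, in the new norm,
\begin{equation}\label{wedge}
\log\|{\wedge}^jM_T\|\leq\frac{j\sigma T}2+\frac1{2\sigma}\sum_{0<t_b\leq T}\tr\Theta_b .
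\end{equation}
It follows that $\E(\lambda_1+\dots+\lambda_j)\leq j\sigma/2+\Lambda/(2\sigma)$. We finish by taking the infimum over $\sigma$.
\end{proof}

\section{Entropy and near contacts}\label{lower}

We begin with a lower bound which involves only the collisions in a short time interval. It plays the role that the inequality of Ballmann and Wojtkowski \cite{BW} plays for geodesic flows. For $\tau>0$, let
\[
G_\tau=\sum_{0<t_b\leq\tau}\wt\Theta_b .
\]

\begin{proposition}\label{prop:det}
For every $\tau>0$ and every integer $K\geq1$,
\[
h\geq\frac1{4K\tau}\,\E\log\det\Big(I+\frac{K^2\tau}2\,G_\tau\Big).
\]
\end{proposition}

\begin{proof}
{\it Step 1}. We first derive a discrete form of the Gelfand--Yaglom formula \cite{GY}. Let $J(t)$ be the $D\times D$ matrix solution of \eqref{jacobi} with $J(0)=0$ and $J'(0)=I$. The matrix $O(T)J(T)$ is a block of $M_T$, so
\begin{equation}\label{minor}
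|\det J(T)|\leq\|{\wedge}^DM_T\|.
\end{equation}

Take a partition $0=s_0<s_1<\dots<s_{m+1}=T$ containing all collision times in $(0,T)$. Put $a_k=s_{k+1}-s_k$. Let $\Xi_k=\wt\Theta_b$ if $s_k=t_b$, and $\Xi_k=0$ if $s_k$ is not a collision time. Let $\mathcal V$ be the space of continuous functions $x:[0,T]\to\R^D$ which vanish at $0$ and $T$ and are linear between the partition points. Define quadratic forms on $\mathcal V$ by
\[
\mathcal E(x)=\int_0^T|x'(s)|^2\,ds,\qquad \mathcal K(x)=\sum_{k=1}^m x(s_k)\cdot\Xi_kx(s_k).
\]

In the coordinates $x(s_1),\dots,x(s_m)$, the form $\mathcal E+\mathcal K$ has a positive definite block tridiagonal matrix $H$. The pivots of its block Gaussian elimination are
\[
\Pi_k=(a_{k-1}^{-1}+a_k^{-1})I+\Xi_k-a_{k-1}^{-2}\Pi_{k-1}^{-1},
\]
where the last term is absent for $k=1$. Writing $J_k=J(s_k)$, we can express \eqref{jacobi} as
\[
a_k^{-1}(J_{k+1}-J_k)-a_{k-1}^{-1}(J_k-J_{k-1})=\Xi_kJ_k,\qquad J_0=0,\quad J_1=a_0I .
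\]
By induction, $J_{k+1}=a_k\Pi_kJ_k$. Therefore $\det J(T)=\det H\prod_{k=0}^ma_k^D$. The same identity with all $\Xi_k=0$ has $T^D$ on the left hand side. Dividing one identity by the other, we get
\begin{equation}\label{gy}
T^{-D}\det J(T)=\prod_l(1+\mu_l),
\end{equation}
where $\mu_l\geq0$ are the eigenvalues of $\mathcal K$ relative to $\mathcal E$. By the min-max principle, the product in \eqref{gy} cannot increase when both forms are restricted to a subspace of $\mathcal V$.

\medskip
{\it Step 2}. Let $t=4K\tau$ and $T=pt$, where $p$ is a positive integer. For $0\leq k<p$, let
\[
\phi_k(s)=t^{-1/2}\max\big(0,\min(s-kt,(k+1)t-s)\big).
\]
These functions have disjoint supports, apart from endpoints, and $\int(\phi_k')^2=1$. Add their break points to the partition, and restrict the forms to the functions $\sum_k\phi_kz_k$ with $z_k\in\R^D$. We obtain from \eqref{gy},
\begin{equation}\label{windows}
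\log\big(T^{-D}\det J(T)\big)\geq\sum_{k=0}^{p-1}\log\det\Big(I+\sum_b\phi_k(t_b)^2\,\wt\Theta_b\Big).
\end{equation}

On the middle half of $[kt,(k+1)t]$ we have $\phi_k^2\geq K\tau/4$. Divide this middle half into $2K$ intervals of length $\tau$, and let $G^l$ be the sum of $\wt\Theta_b$ over the $l$-th of them. The function $\log\det$ is increasing and concave on positive definite matrices, so the $k$-th term in \eqref{windows} is at least
\[
\log\det\Big(I+\frac{K\tau}4\sum_{l=1}^{2K}G^l\Big)\geq\frac1{2K}\sum_{l=1}^{2K}\log\det\Big(I+\frac{K^2\tau}2\,G^l\Big).
\]
If the $l$-th interval starts at $s$, then $G^l$ is orthogonally conjugate to $G_\tau\circ\Phi^s$. By stationarity, each determinant on the right has the distribution of $\det(I+K^2\tau G_\tau/2)$. We take expectations in \eqref{windows}, divide by $T$ and let $p\to\infty$. The proposition follows from \eqref{minor} and \eqref{kingman}.
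\end{proof}

A pair of centers at distance at most $1+\gamma$ will be called a \emph{$\gamma$-contact}.

\begin{theorem}\label{thm:lower}
Let $0<\gamma\leq1/10$ and $0<\theta\leq1$. If every configuration in $Q$ has at least $\theta N$ $\gamma$-contacts, then
\[
h\geq c\,\theta^{3/2}N\gamma^{-1/2}.
\]
\end{theorem}

\begin{proof}
Let $T_i>0$ be the time of the first collision of ball $i$, and let $V_i$ be the impact speed of that collision.

\medskip
{\it Step 1}. We will show that for all $\eta,\tau\in(0,1]$,
\begin{equation}\label{first}
h\geq\frac N{40}\sqrt{\eta/\tau}\;\P(T_1\leq\tau,\ V_1\geq\eta).
\end{equation}
List in chronological order the collisions in $(0,\tau]$ which have impact speed at least $\eta$ and are the first collision for at least one participant. Denote their times by $t_1<\dots<t_m$, and let $i_k$ be a ball with $T_{i_k}=t_k$. The balls $i_k$ are distinct. A collision is the first one for at most two balls, so by exchangeability,
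\[
\E m\geq\tfrac12N\,\P(T_1\leq\tau,\ V_1\geq\eta).
\]

By \eqref{rankone}, the matrix $\Theta$ of the $k$-th listed collision dominates $2\eta\,e_ke_k^T$. Here the unit vector $e_k$ has component $u_k/\sqrt2$ at ball $i_k$, component $-u_k/\sqrt2$ at its partner, and no others. Let $B$ be the $D\times m$ matrix with columns $O(t_k-)^{-1}e_k$. Then $G_\tau\geq2\eta BB^T$.

Let $f_k\in\R^D$ have component $u_k$ at ball $i_k$ and no others, and let $U$ be the matrix with the orthonormal columns $f_k$. Ball $i_k$ does not collide before $t_k$, so $O(t_l-)f_k=f_k$ for $l\leq k$. Thus $(B^TU)_{lk}=e_l\cdot f_k$ for $l\leq k$. This number is $0$ for $l<k$ and $1/\sqrt2$ for $l=k$. Hence $B^TU$ is triangular and
\[
\det(B^TB)\geq\det(B^TUU^TB)=2^{-m}.
\]
Minkowski's determinant inequality now gives, for $s>0$,
\[
\det(I+sG_\tau)\geq\det(I+2\eta s\,B^TB)\geq(1+\eta s)^m .
\]
We apply Proposition \ref{prop:det} with $K=\lceil(\eta\tau)^{-1/2}\rceil\leq2(\eta\tau)^{-1/2}$. For $s=K^2\tau/2$ we have $\eta s\geq1/2$, so $h\geq\frac18\log(3/2)\sqrt{\eta/\tau}\;\E m$. This implies \eqref{first}.

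\medskip
{\it Step 2}. Next we prove that there is $C_0\geq1$, depending only on $d$, such that for all $\eta,\tau\in(0,1]$,
\begin{equation}\label{gentle}
\P(\tau/2<T_1\leq\tau,\ V_1<\eta)\leq C_0\eta .
\end{equation}
Condition on $q$ and $v_2,\dots,v_N$. Remove ball 1 and let the other balls evolve. This motion is almost surely well defined, it does not depend on $v_1$, and it agrees with the true motion until time $T_1$. Lift it periodically to $\R^d$. We obtain countably many piecewise linear paths $y(\cdot)$, which at each time are at mutual distances at least 1. For each of them, let
\[
\Gamma_y(t,n)=\frac{y(t)+n-q_1}t,\qquad \tau/2<t\leq\tau,\quad |n|=1.
\]

If the event in \eqref{gentle} holds, then $v_1=\Gamma_y(t,n)$ for some $y$, $t$ and $n$ with $|n\cdot(y'(t)-\Gamma_y(t,n))|<\eta$. For fixed $t$, the map $\Gamma_y(t,\cdot)$ parametrizes a sphere $\Sigma_{y,t}$ of radius $1/t$. The normal velocity of this sphere is
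\[
n\cdot\partial_t\Gamma_y=t^{-1}\,n\cdot(y'(t)-\Gamma_y).
\]
Let $g$ be the standard Gaussian density on $\R^d$. By the area formula, the conditional probability of our event is at most
\begin{equation}\label{area}
\int_{\tau/2}^\tau\frac\eta t\sum_y\int_{\Sigma_{y,t}}g\,d\mathcal H^{d-1}\,dt .
\end{equation}

The spheres $\Sigma_{y,t}$ have radius $1/t\geq1$, and their centers are at mutual distances at least $1/t$. So a unit cube meets a bounded number of them, each in a set of bounded area. Summing over the cubes of the integer grid, we see that the sum over $y$ in \eqref{area} is bounded by a constant. This proves \eqref{gentle}.

\medskip
{\it Step 3}. Suppose that $i$ and $j$ form a $\gamma$-contact at time 0. Let $r=q_i-q_j$ and $w=v_i-v_j$. Given $q$, the event $\{w\cdot r\leq-|r|,\ |w|\leq2\}$ has a positive probability which depends only on $d$. On this event,
\[
|r+2\gamma w|^2\leq(1+\gamma)^2-4\gamma+16\gamma^2<1 .
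\]
The two balls cannot overlap, so $\min(T_i,T_j)\leq2\gamma$, regardless of what the other balls do. Each ball belongs to a bounded number of $\gamma$-contacts. By exchangeability,
\[
\P(T_1\leq2\gamma)\geq c_1\theta,
\]
where $c_1\in(0,1]$ depends only on $d$.

Since $\sum_{k\geq0}((k+1)(k+2))^{-1}=1$, there is $k\geq0$ such that, with $\tau=2^{1-k}\gamma$,
\[
\P(\tau/2<T_1\leq\tau)\geq\beta:=\frac{c_1\theta}{(k+1)(k+2)} .
\]
Take $\eta=\beta/(2C_0)$. By \eqref{gentle}, $\P(T_1\leq\tau,\ V_1\geq\eta)\geq\beta/2$. We conclude from \eqref{first} that
\[
h\geq cN\beta^{3/2}\tau^{-1/2}\geq c\,\theta^{3/2}N\gamma^{-1/2}\,\frac{2^{k/2}}{((k+1)(k+2))^{3/2}} .
\]
The last fraction is bounded away from zero, so the proof is complete.
\end{proof}

\section{The asymptotic behavior of the entropy per particle}\label{asym}

Throughout this section, $d\in\{2,3,8,24\}$. Let $\rho_*$ be the largest number of centers per unit volume in a packing of $\R^d$ by balls of unit diameter. For example, $\rho_*=2/\sqrt3$ for $d=2$ and $\rho_*=\sqrt2$ for $d=3$. We set
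\[
L=(1+\delta)(N/\rho_*)^{1/d},
\]
and write $h_N(\delta)$ and $W_N(\delta)$ for $h$ and $W$. Let $\ell(\delta)=1$ if $d=2$, and $\ell(\delta)=\log(1/\delta)$ otherwise.

\begin{theorem}\label{main}
There exist $\delta_0,c,C>0$, depending only on $d$, with the following properties.
\begin{enumerate}[(i)]
\item If $0<\delta\leq\delta_0$, then $h_N(\delta)\geq cN\delta^{-1/2}$ for every $N$ such that $L>2$ and $Z>0$.
\item If $0<\delta_1<\delta_2\leq\delta_0$, then
\[
\limsup_{N\to\infty}\frac1{\delta_2-\delta_1}\int_{\delta_1}^{\delta_2}\Big(\frac{h_N(\delta)}N\Big)^2d\delta\leq C\,\frac{\ell(\delta_1)}{\delta_1}.
\]
\item If $0<\delta_1<\delta_0$, then
\[
\limsup_{N\to\infty}\int_{\delta_1}^{\delta_0}\Big(\frac{h_N(\delta)}N\Big)^2d\delta\leq C\log(1/\delta_1).
\]
\item For almost every $\delta\in(0,\delta_0)$,
\[
c\,\delta^{-1/2}\leq\liminf_{N\to\infty}\frac{h_N(\delta)}N\leq C\,\ell(\delta)^{1/2}\,\delta^{-1/2}.
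\]
\end{enumerate}
\end{theorem}

Parts (i) and (iii) show that, in all four dimensions, the order $\delta^{-1/2}$ is exact on average over $\log\delta$. The proof requires two facts about packings.

\begin{proposition}\label{prop:contacts}
There exist $\delta_0,\theta,C_1>0$, depending only on $d$, such that for $\delta\leq\delta_0$ every configuration in $Q$ has at least $\theta N$ $(C_1\delta)$-contacts.
\end{proposition}

\begin{proof}
We regard a configuration as a periodic subset of $\R^d$, and we count centers and contacts per period.

\medskip
{\it Step 1. Dimension 2}. We keep track of the error terms in the argument of Fejes T\'oth \cite{FT}. Let $r_0=1/\sqrt3$. For a center $u$, intersect its Voronoi cell with the disk of radius $r_0$ about $u$, and write the area of the intersection as $\sqrt3/2+\eps_u$. The Voronoi cells tile the torus, so for small $\delta$,
\begin{equation}\label{excess}
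\sum_u\eps_u\leq L^2-N\sqrt3/2\leq2\delta N .
\end{equation}

Each center $z\neq u$ with $|z-u|<2r_0$ cuts off from the disk a cap of half-angle $\alpha_z\in(0,\pi/6]$, where $|z-u|=2r_0\cos\alpha_z$. The number of such $z$ is bounded. The caps have disjoint interiors, because three points at mutual distances at least 1 cannot lie in an open disk of radius $r_0$. Hence $\sum_z\alpha_z\leq\pi$.

The area of a cap is $r_0^2\alpha_z\kappa(\alpha_z)$, where $\kappa(\alpha)=1-\sin(2\alpha)/(2\alpha)$. Since $r_0^2\pi(1-\kappa(\pi/6))=\sqrt3/2$, we have
\[
3\eps_u=\kappa(\pi/6)\Big(\pi-\sum_z\alpha_z\Big)+\sum_z\alpha_z\big(\kappa(\pi/6)-\kappa(\alpha_z)\big).
\]
Moreover, $\kappa(\pi/6)-\kappa(\alpha)\geq c(\pi/6-\alpha)$ on $(0,\pi/6]$. It follows that $\eps_u\geq0$, that $\pi-\sum_z\alpha_z\leq C\eps_u$, and that each $\alpha_z$ is within $C\eps_u$ of $0$ or of $\pi/6$. If $\eps_u$ is small, exactly six of the $\alpha_z$ must be close to $\pi/6$. Thus there are $\eps_0,C_2>0$ such that
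\begin{equation}\label{six}
\eps_u\leq\eps_0\quad\Longrightarrow\quad u\text{ has six neighbors within distance }1+C_2\eps_u .
\end{equation}
By \eqref{excess}, at least $N/2$ centers have $\eps_u\leq4\delta$. This and \eqref{six} prove the proposition for $d=2$.

\medskip
{\it Step 2. Dimension 3}. We will use two results from the second proof of the Kepler conjecture, see \cite[Sect.~6.4]{H} and \cite{H17}. We state them for balls of unit diameter. Let $\mathcal L(r)=\max(0,1.26-r)/0.26$, and for a center $u$ of a packing let $s(u)=\sum_{z\neq u}\mathcal L(|z-u|)$.

The first result is the local annulus inequality: $s(u)\leq12$ in every packing. The second says that there is an absolute constant $m_2>0$ with the following property. For every saturated packing, the sum of
\[
2^{-1/2}+m_2(12-s(u))-\operatorname{vol}(\text{Voronoi cell of }u)
\]
over the centers $u$ with $|u|<r$ is bounded above by a constant multiple of $r^2$, for $r\geq1$. This is the negligibility of the function used in \cite{H} to reduce the Kepler conjecture to the local annulus inequality.

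Add centers to our configuration, periodically, until it is saturated. Let $N'$ be the new number of centers. Letting $r\to\infty$ in the second result, we get
\[
2^{-1/2}N'+m_2\sum_u(12-s(u))\leq L^3=2^{-1/2}(1+\delta)^3N .
\]
Hence, for small $\delta$,
\begin{equation}\label{deficit}
N'-N\leq4\delta N,\qquad \sum_u(12-s(u))\leq3\delta N/m_2 .
\end{equation}

Let $\gamma=\delta/m_2$ and assume that $\gamma\leq1/10$. Call $u$ loose if no two centers in the closed ball of radius $1.26$ about $u$ form a $\gamma$-contact. If $u$ is loose, we can contract the centers in this ball towards $u$ by the factor $1+\gamma$ and still have a packing. For $1\leq r\leq1.26$,
\[
\mathcal L\Big(\frac r{1+\gamma}\Big)=\mathcal L(r)+\frac{r\gamma}{0.26(1+\gamma)}\geq(1+3\gamma)\mathcal L(r).
\]
The local annulus inequality for the contracted packing gives $(1+3\gamma)s(u)\leq12$, so $12-s(u)\geq12\gamma$.

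By \eqref{deficit}, at most $N/4$ centers are loose. Every other center lies near a $\gamma$-contact, and a given contact is near a bounded number of centers. So the saturated packing has at least $cN$ $\gamma$-contacts. By \eqref{deficit} again, at most $C\delta N$ of them involve an added center. This proves the proposition for $d=3$, provided that $\delta_0$ is small.

\medskip
{\it Step 3. Dimensions 8 and 24}. By \cite{V,CKMRV}, there is a real Schwartz function $f$ on $\R^d$ such that $f(x)\leq0$ for $|x|\geq1$, $\widehat f\geq0$, and $f(0)=\rho_*\widehat f(0)>0$. Let $\gamma=2\delta$. As in \cite{CE}, we apply Poisson summation and keep only the zero frequency. This gives
\[
\sum_{i,j}\sum_{k\in\Z^d}f\Big(\frac{q_i-q_j+Lk}{1+\gamma}\Big)\geq\frac{(1+\gamma)^dN^2\widehat f(0)}{L^d}=Nf(0)\Big(\frac{1+2\delta}{1+\delta}\Big)^d\geq Nf(0)\Big(1+\frac\delta2\Big).
\]
The terms with $i=j$ and $k=0$ contribute $Nf(0)$. All other positive terms come from $\gamma$-contacts. Each of these is at most $C\gamma$, since $f$ is Lipschitz and non-positive on the unit sphere. So there are at least $cN$ $\gamma$-contacts.
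\end{proof}

Let $\nu(\delta)=(1+\delta)^d/\rho_*$ be the volume per ball. We recall the classical theorem on the canonical free energy of hard balls \cite[Ch.~3]{R}. Let $Z^\square_N(L)$ be the volume of the set of admissible configurations of $N$ centers in a cube of side $L$. If $L^d/N\to\nu>1/\rho_*$, then $N^{-1}\log(Z^\square_N(L)/N!)$ converges to a finite limit which is a concave function of $\nu$. Since $Z_N^\square(L-1)\leq Z\leq Z_N^\square(L)$, the limit
\[
F(\delta)=\lim_{N\to\infty}N^{-1}\log W_N(\delta)
\]
exists for $\delta>0$, and $F(\delta)+\log\nu(\delta)$ is a concave function of $\nu(\delta)$.

The next proposition is a crude form, valid in the thermodynamic limit, of the free volume law of Salsburg and Wood \cite{SW}.

\begin{proposition}\label{prop:volume}
For small $\delta>0$ we have $d\log\delta-C\leq F(\delta)\leq0$. If $d=2$, then also $F(\delta)\leq2\log\delta+C$.
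\end{proposition}

\begin{proof}
Clearly $F\leq0$. For large $N$, the torus contains a packing of $N$ balls of diameter $1+\delta/2$. Moving each center by less than $\delta/4$ and permuting the labels, we get $Z\geq N!\,(c\delta^d)^N$. This gives the lower bound.

Now let $d=2$. We use the notation of Step 1 in the previous proof. Call a center $u$ bad if $\eps_u>\eps_0$ or if its first coordinate, taken in $[0,L)$, is less than 2. Call it good otherwise. By \eqref{excess}, there are at most $C\delta N$ bad centers when $N$ is large.

Let $u$ be good. Its six neighbors from \eqref{six} are at mutual distances at least 1. After decreasing $\eps_0$, we can therefore assume that they are within distance $1.1$ of $u$, and that the angles between consecutive neighbors, as seen from $u$, lie in $[\pi/4,5\pi/12]$. So two consecutive neighbors $z$ and $z'$ have smaller first coordinates than $u$. We choose such a pair by a fixed rule and call them the parents of $u$. Put $k_u=1+\lfloor C_2\eps_u/\delta\rfloor$. Then $|u-z|$ and $|u-z'|$ lie in $[1,1+k_u\delta]$, and \eqref{excess} gives $\sum_uk_u\leq CN$.

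For given $z$ and $z'$, the map $u\mapsto(|u-z|,|u-z'|)$ is at most two-to-one, and its Jacobian is the sine of the angle at $u$. Hence the positions of $u$ compatible with $z$, $z'$ and $k_u$ form a set of area at most $C(k_u\delta)^2$.

Divide the torus into $\lceil2L\rceil^2$ equal squares. Each contains at most one center. The record of a configuration consists of the set of occupied squares, the set of squares with good centers, and, for each good center $u$, the number $k_u$ and the squares of its parents. The number of possible records is at most $C^N$. Indeed, there are at most $CN$ squares, each parent lies in one of a bounded number of squares, and there are at most $2^{CN}$ sequences of positive integers with sum at most $CN$.

Fix a record which occurs, and label the centers by their squares. The parent relation has no cycles, so we can integrate over the centers one at a time, treating each center before its parents. A bad center contributes a factor at most 1. The volume of the set of configurations with this record is thus at most
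\[
\prod_{u\text{ good}}C(k_u\delta)^2\leq C^N\delta^{2N-C\delta N}\leq(C\delta^2)^N .
\]
Here we used $\prod k_u\leq\exp(\sum k_u)$ and the boundedness of $\delta^{-\delta}$. Summing over records and labelings, we obtain $Z\leq N!\,(C\delta^2)^N$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition \ref{prop:contacts} and Theorem \ref{thm:lower}.

By Theorem \ref{thm:upper} and \eqref{pressure}, for large $N$ and almost every $\delta\in[\delta_1,\delta_0]$,
\begin{equation}\label{deriv}
\Big(\frac{h_N(\delta)}N\Big)^2\leq\frac{d\Lambda}N\leq\frac{8d(d-1)}N\,\partial_\delta\log W_N(\delta).
\end{equation}
Therefore,
\begin{equation}\label{integrated}
\limsup_{N\to\infty}\int_{\delta_1}^{\delta_2}\Big(\frac{h_N(\delta)}N\Big)^2d\delta\leq8d(d-1)\big(F(\delta_2)-F(\delta_1)\big).
\end{equation}
Taking $\delta_2=\delta_0$ and using Proposition \ref{prop:volume}, we obtain (iii).

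The concavity of $F+\log\nu$ as a function of $\nu$ implies that
\[
F(\delta_2)-F(\delta_1)\leq\frac{\nu(\delta_2)-\nu(\delta_1)}{\nu(\delta_1)-\nu(\delta_1/2)}\left(F(\delta_1)-F(\delta_1/2)+\log\frac{\nu(\delta_1)}{\nu(\delta_1/2)}\right).
\]
The fraction in front is at most $C(\delta_2-\delta_1)/\delta_1$. By Proposition \ref{prop:volume}, the expression in parentheses is at most $C\ell(\delta_1)$. This and \eqref{integrated} yield (ii).

By Fatou's lemma, (ii) remains true with $\liminf_N(h_N(\delta)/N)^2$ under the integral sign. The Lebesgue differentiation theorem then gives the upper bound in (iv). The lower bound in (iv) follows from (i).
\end{proof}

\begin{remark}
For disks, the entropy is shared by a positive fraction of the exponents. Fix a large number $a$. The proof of (ii) bounds the average of $\Lambda/N$. So, for large $N$, the inequality $\Lambda\leq aN/\delta$ holds for all $\delta\in[\delta_1,2\delta_1]$ outside a set of relative measure $C/a$. For such $\delta$, Theorem \ref{thm:upper} and part (i) give
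\[
\E\lambda_j\leq\sqrt{\frac{aN}{j\delta}},\qquad cN\delta^{-1/2}\leq h\leq\sqrt{jaN/\delta}+2N\,\E\lambda_j .
\]
It follows that $\E\lambda_{\lceil\eps N\rceil}$ is of order $\delta^{-1/2}$ for every fixed, sufficiently small $\eps>0$. Our method does not give an upper bound for $\lambda_1$ which is uniform in $N$.
\end{remark}

\section{Close packing for a fixed $N$}\label{fixed}

When the number of balls is fixed, we need no information about optimal packings, and we do not have to average over $\delta$. In particular, the limiting packing need not be unique or rigid.

Let $d\geq2$ be arbitrary, and let $L_N$ be the smallest side of a cubic torus which contains a packing of $N$ balls of unit diameter. We assume that $N$ is so large that $L_N>2$. In this section $L=(1+\delta)L_N$.

\begin{theorem}
There exist $\delta_0,c,C>0$, depending on $d$ and $N$, such that for all $0<\delta\leq\delta_0$,
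\[
c\,\delta^{-1/2}\leq\E\lambda_1\leq h\leq C\,\delta^{-1/2}.
\]
\end{theorem}

\begin{proof}
Every configuration has a $\delta$-contact. Otherwise we could shrink the torus by a factor greater than $1+\delta$, contrary to the definition of $L_N$. Theorem \ref{thm:lower} with $\theta=1/N$ gives $h\geq c\delta^{-1/2}$ for $\delta\leq1/10$. The lower bound follows because $\E\lambda_1\geq h/D$.

By Theorem \ref{thm:upper}, it remains to show that $\delta S/Z$ is bounded as $\delta\downarrow0$. The function $Z$ is the $D$-dimensional volume of the fibers of a semialgebraic family of sets. The function $\sqrt2\,S$ is a finite sum of $(D-1)$-dimensional volumes of the same kind. By the theorem of Comte, Lion and Rolin \cite{CLR}, such volumes are polynomials in globally subanalytic functions of the parameter and in their logarithms. Hence $\delta S/Z$ is definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DM}. It therefore has a limit in $[0,\infty]$ as $\delta\downarrow0$.

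Suppose that the limit is infinite. Then \eqref{pressure} shows that, for every $k$, we have $\partial_\delta\log W\geq k/\delta$ for almost all small $\delta$. So $W=O(\delta^k)$ for every $k$. On the other hand, we can dilate an optimal packing by the factor $1+\delta$ and then move each center by less than $\delta/2$. This shows that $W\geq c\delta^D$, a contradiction.
\end{proof}

\end{document}
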